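# Short proofs of Slutsky's theorems on Graev ultrametrics and free products of Polish groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that bi-invariant ultrametrics extend to amalgamated free products and to HNN extensions, and that any two Polish groups generate their free product inside some Polish group. We give short, elementary proofs of all three theorems. The first two follow by factoring out balls and applying the normal form theorems. For the third, the ambient group is one explicit semidirect product. The proofs also give a necessary and sufficient condition in the HNN case, and show that the Polish embedding can preserve the existence of a complete left-invariant metric.

## 1. Introduction

The paper [Sl1] has three main theorems, numbered 2.13, 2.21 and 3.8. They are contained in Theorems A, B and C below. We write $e$ for the identity of any group, and "bi-invariant" for "two-sided invariant".

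### Statements

Let $(G_\lambda,d_\lambda)$ be a family of groups with bi-invariant ultrametrics. Suppose that any two of them intersect in the same subgroup $A$, that $A$ is closed in each, and that the metrics agree on $A$. On $X=\bigcup_\lambda G_\lambda$, put $d=d_\lambda$ on each factor $G_\lambda$, and put
$$d(x,y)=\inf_{a\in A}\max\{d(x,a),d(a,y)\}$$
when $x,y$ lie in no common factor. Let $P$ be the free product of the $G_\lambda$ amalgamated over $A$. The *Graev distance* on $P$ is
$$\delta(f,f')=\inf\Big\{\max_{i\le n} d(x_i,y_i)\ :\ n\ge1,\ f=x_1\cdots x_n,\ f'=y_1\cdots y_n,\ x_i,y_i\in X\Big\}.$$

**Theorem A.** *The Graev distance is a bi-invariant ultrametric on $P$, and it agrees with $d$ on $X$.*

**Theorem B.** *Let $G$ be a group with a bi-invariant ultrametric $d$, let $\phi:A\to B$ be an isometric isomorphism between closed subgroups, and let $K>0$. The HNN extension*
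$$H=\langle G,t\mid tat^{-1}=\phi(a),\ a\in A\rangle$$
*has a bi-invariant ultrametric $\delta$ extending $d$ with $\delta(t,e)=K$ if and only if*
$$d(a,\phi(a))\le K\quad\text{for all }a\in A. \tag{$*$}$$
*In particular, it has one if $\operatorname{diam}A\le K$.*

**Theorem C.** *Let $(G_i)_{i\in I}$, with $\varnothing\ne I\subseteq\mathbb N$, be Polish groups. There are a Polish group $T$ and topological group embeddings $\psi_i:G_i\to T$ such that the induced homomorphism from the free product $\mathop{*}_{i\in I}G_i$ to $T$ is injective. If every $G_i$ has a compatible left-invariant ultrametric, then so does $T$. The same holds for compatible complete left-invariant metrics.*

### Previous proofs

The simplest earlier proofs I know of are Slutsky's.

- Theorem A is [Sl1, Theorem 2.13 and Remark 2.14]. The proof constructs maximal evaluation forests for trivial words. It then reduces pairs of words by transfer and symmetrization operations.
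- Theorem B is proved in [Sl1] under the hypothesis $\operatorname{diam}A\le K$. The proof uses Theorem A and a further analysis of hereditary and rigid pairs of words. For the details it refers to the metric case in [Sl2].
- Theorem C is proved in [Sl1] for two factors, without its last sentence. The proof uses Uspenskij's theorem that the homeomorphism group of the Hilbert cube is a universal Polish group, together with the $n$-homogeneity of the cube. It treats one word at a time, and then uses a covering argument to reduce to countably many words. The ultrametric case is handled separately, using the universality of $S_\infty$.

### What is new

The main contribution is the proofs. Those of Theorems A and B are independent of each other and involve no analysis of cancellation patterns. That of Theorem C treats all words at once, and the metric and ultrametric cases together. It uses no universal group, no infinite-dimensional topology and no prior theorem on Graev metrics. The exact criterion $(*)$ and the extra assertions of Theorem C come at no additional cost.

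Several underlying ideas are known. Passing to amalgams and HNN extensions of compatible quotients is the classical method for residual finiteness [Ba, BT]. For *free groups*, Savchenko and Zarichnyi [SZ] defined an ultrametric by collapsing balls, and Shlossberg [Sh] identified it with Gao's Graev ultrametric [Ga]; see also [MS]. The lemma in Section 4 is a weak form of the theorems of Graev [Gr1] and Gao, which we prove directly by a variant of the collapsing idea. Graev [Gr2] already used invariant metrics on free groups to topologize free products. Continuous actions on free topological groups, and the associated semidirect products, appear in work of Megrelishvili [Me] and Pestov [Pe].

### Background used

We use only the following textbook facts.

1. **Normal forms in amalgams** [Se, §I.1.2]. The factors embed in an amalgamated free product, and distinct factors meet exactly in $A$. Every element outside $A$ is a *reduced product* $x_1\cdots x_n$, meaning that $n\ge1$, $x_i\in G_{\lambda_i}\setminus A$ and $\lambda_i\ne\lambda_{i+1}$. No reduced product equals $e$.

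2. **Britton's lemma** [LS, §IV.2]. The group $G$ embeds in its HNN extension. Every element outside $G$ is represented by a *reduced word* $g_0t^{\varepsilon_1}g_1\cdots t^{\varepsilon_n}g_n$. This means that $n\ge1$, $g_i\in G$, $\varepsilon_i=\pm1$, and there is no subword $tg_it^{-1}$ with $g_i\in A$ or $t^{-1}g_it$ with $g_i\in B$. No reduced word represents $e$.

3. **Birkhoff–Kakutani** [Ke, Theorem 9.1]. Every metrizable topological group has a compatible left-invariant metric.

## 2. Proof of Theorem A

The function $\delta$ is finite and symmetric, and it vanishes on the diagonal. Concatenating words gives
$$\delta(fg,f'g')\le\max\{\delta(f,f'),\delta(g,g')\}.$$
Thus translations do not increase $\delta$. Their inverses are also translations, so they preserve $\delta$. Moreover,
$$\delta(f,h)=\delta(f\,g^{-1}g,\ g\,g^{-1}h)\le\max\{\delta(f,g),\delta(g,h)\}.$$
So $\delta$ is a bi-invariant pseudo-ultrametric. One-letter words show that $\delta\le d$ on $X$.

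Fix $r>0$. Since $d_\lambda$ is a bi-invariant ultrametric, the ball
$$N_\lambda=\{g\in G_\lambda:d(g,e)<r\}$$
is a normal subgroup of $G_\lambda$. The intersection $N=A\cap N_\lambda$ does not depend on $\lambda$, and $A/N$ embeds in every $G_\lambda/N_\lambda$. Let $P_r$ be the free product of the groups $G_\lambda/N_\lambda$ amalgamated over $A/N$, and let $q_r:P\to P_r$ be the natural homomorphism. We claim that
$$q_r(x)=q_r(y)\iff d(x,y)<r\qquad(x,y\in X). \tag{1}$$
If $x,y$ lie in a common factor, this holds because the factors of $P_r$ embed in it. Otherwise, $q_r(x)=q_r(y)$ exactly when both equal $q_r(a)$ for some $a\in A$. This says that $d(x,a)<r$ and $d(a,y)<r$ for some $a\in A$, which is equivalent to $d(x,y)<r$.

Applying (1) letter by letter gives
$$\delta(f,f')<r\ \Longrightarrow\ q_r(f)=q_r(f'). \tag{2}$$
For $x,y\in X$, (2) and (1) show that $\delta(x,y)<r$ implies $d(x,y)<r$. Since $r$ is arbitrary, $\delta=d$ on $X$.

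It remains to show that $\delta(f,e)>0$ when $f\notin A$. Write $f$ as a reduced product $x_1\cdots x_n$, and take $r=\min_i d(x_i,A)$. This is positive because $A$ is closed. By (1), no $q_r(x_i)$ lies in $q_r(A)$. Hence $q_r(x_1)\cdots q_r(x_n)$ is a reduced product in $P_r$, so $q_r(f)\ne e$. By (2), $\delta(f,e)\ge r$. ∎

## 3. Proof of Theorem B

If $\delta$ exists, then for $a\in A$,
$$d(a,\phi(a))=\delta(at,ta)\le\max\{\delta(at,a),\delta(a,ta)\}=K.$$
So $(*)$ is necessary. Also, $\operatorname{diam}A\le K$ implies $(*)$, because $d(\phi(a),e)=d(a,e)\le K$.

Now assume $(*)$. For each $r>0$, let $N_r$ be the normal subgroup $\{g\in G:d(g,e)<r\}$. Extend the quotient map $G\to G/N_r$ to a homomorphism $q_r:H\to H_r$ as follows.

- **For $r\le K$.** Since $\phi$ is isometric, $\phi(A\cap N_r)=B\cap N_r$. So $\phi$ induces an isomorphism between the images of $A$ and $B$ in $G/N_r$. Let $H_r$ be the corresponding HNN extension of $G/N_r$, and send $t$ to its stable letter.
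- **For $r>K$.** Let $H_r=G/N_r$ and send $t$ to $e$. This respects the defining relations of $H$, by $(*)$.

With the convention $\sup\varnothing=0$, define
$$\delta(f,f')=\sup\{r>0:q_r(f)\ne q_r(f')\}.$$
This function is symmetric and bi-invariant, and it vanishes on the diagonal. It satisfies the strong triangle inequality, because a map that separates $f$ from $f''$ must separate $f'$ from at least one of them.

For $g,g'\in G$, we have $q_r(g)\ne q_r(g')$ exactly when $r\le d(g,g')$. Similarly, $q_r(t)\ne e$ exactly when $r\le K$. Hence $\delta$ extends $d$, and $\delta(t,e)=K$. Since $G$ and $t$ generate $H$, it follows that $\delta$ is finite.

Finally, let $f\notin G$, and represent $f$ by a reduced word. Being reduced amounts to finitely many conditions of the form $g_i\notin A$ or $g_i\notin B$. The corresponding distances $d(g_i,A)$ or $d(g_i,B)$ are positive, because $A$ and $B$ are closed. Choose $r\in(0,K]$ smaller than all of them. The image of the word in $H_r$ is then reduced. So $q_r(f)\ne e$, and $\delta(f,e)\ge r>0$. ∎

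## 4. Proof of Theorem C

For a set $X$, let $F(X)$ be the free group with basis $\{t_x:x\in X\}$. When $X$ is a metric space, we measure a word by the cost of making it trivial by identifying generators.

**Lemma.** *For every metric space $(X,d)$ there is a bi-invariant metric $\delta$ on $F(X)$ such that:*

(a) *$\delta(t_x,t_y)\le d(x,y)$ for all $x,y\in X$;*

(b) *for every isometry $\sigma$ of $X$ onto itself, the automorphism $t_x\mapsto t_{\sigma(x)}$ preserves $\delta$.*

*If $d$ is an ultrametric, then $\delta$ can be taken to be an ultrametric.*

*Proof.* Regard a finite set $E\subseteq X\times X$ as the edge set of an undirected graph on $X$, and let $X/E$ be the set of connected components. Say that $E$ *kills* $w\in F(X)$ if $w$ lies in the kernel of the natural homomorphism $F(X)\to F(X/E)$. Put
$$c(E)=\sum_{(x,y)\in E}d(x,y),\qquad \|w\|=\inf\big(\{1\}\cup\{c(E):E\text{ kills }w\}\big).$$
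In the ultrametric case, replace the sum by a maximum. In both cases $c(\varnothing)=0$, so $\|e\|=0$.

Kernels are normal subgroups, so $\|\cdot\|$ is invariant under inversion and conjugation. If $E$ kills $v$ and $E'$ kills $w$, then $E\cup E'$ kills $vw$. Hence $\|vw\|\le\|v\|+\|w\|$, and in the ultrametric case $\|vw\|\le\max\{\|v\|,\|w\|\}$. Thus $\delta(v,w)=\|v^{-1}w\|$ is a bi-invariant pseudometric, respectively pseudo-ultrametric. Property (a) holds because $\{(x,y)\}$ kills $t_x^{-1}t_y$. Property (b) holds because isometries preserve $c$.

Let $w\ne e$, and let $S\subseteq X$ be the finite set indexing the letters of its reduced form. Choose $\varepsilon\in(0,1]$ such that distinct points of $S$ are at distance at least $\varepsilon$. If $x$ and $y$ lie in the same component of a graph $E$, then the (strong) triangle inequality along a simple path gives $d(x,y)\le c(E)$. So when $c(E)<\varepsilon$, the map $S\to X/E$ is injective, and the image of $w$ in $F(X/E)$ is still a nonempty reduced word. Hence $\|w\|\ge\varepsilon$. ∎

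**The group $T$.** Let $L=\prod_{i\in I}G_i$, a Polish group, and view each $G_i$ as a coordinate subgroup. Choose compatible left-invariant metrics $d_i$ on the $G_i$. Then
$$d(x,y)=\sup_i\min\{2^{-i},d_i(x_i,y_i)\}$$
is a compatible left-invariant metric on $L$.

Apply the lemma to the metric space $(L,d)$, obtaining $\delta$ on $F=F(L)$. By bi-invariance, multiplication and inversion in $F$ are Lipschitz. By (a), $F$ is a countable union of continuous images of the spaces $L^n$, so it is separable. Its metric completion $\overline F$ is therefore a Polish group, with bi-invariant metric $\delta$.

Let $L$ act on $F$ by the automorphisms
$$\alpha_g(t_x)=t_{gx}.$$
By (b) these are isometries, so they extend to isometric automorphisms of $\overline F$. For $w\in F$, the orbit map $g\mapsto\alpha_g(w)$ is a finite product of maps $g\mapsto t_{gx}^{\pm1}$, so it is continuous by (a). For $w\in\overline F$, the orbit map is a uniform limit of such orbit maps, so it too is continuous. The inequality
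$$\delta(\alpha_g(v),\alpha_h(w))\le\delta(v,w)+\delta(\alpha_g(w),\alpha_h(w))$$
now shows that the action is jointly continuous. Hence
$$T=\overline F\rtimes L,\qquad (v,g)(w,h)=(v\,\alpha_g(w),\,gh),$$
is a Polish group in the product topology. It contains $\overline F$ and $L$ as topological subgroups.

**The embeddings.** Put $t=t_e$, and define
$$\psi_i(g)=t^i\,g\,t^{-i}\qquad(g\in G_i).$$
Each $\psi_i$ is an inclusion followed by an inner automorphism of $T$, so it is a topological group embedding.

The subgroup $F\rtimes L$ is the free product $L*\langle t\rangle$. Indeed, let $\langle s\rangle$ be infinite cyclic, and consider the homomorphism $L*\langle s\rangle\to F\rtimes L$ that is the identity on $L$ and sends $s$ to $t$. Its inverse is the identity on $L$ and sends $t_x$ to $xsx^{-1}$. This inverse is well defined because it respects the relations $gt_xg^{-1}=t_{gx}$.

Now take a reduced product $g_1\cdots g_n$ in $\mathop{*}_iG_i$, with $g_k\in G_{i_k}\setminus\{e\}$ and $i_k\ne i_{k+1}$. Its image in $T$ is
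$$t^{i_1}\,g_1\,t^{i_2-i_1}\,g_2\cdots t^{i_n-i_{n-1}}\,g_n\,t^{-i_n}.$$
All the interior exponents are nonzero, so this is a nontrivial element of $L*\langle t\rangle$. Thus the homomorphism $\mathop{*}_iG_i\to T$ is injective.

**The metric.** Since $\delta$ is invariant under translations and under every $\alpha_g$, the formula
$$D\big((v,g),(w,h)\big)=\max\{\delta(v,w),\,d(g,h)\}$$
defines a compatible left-invariant metric on $T$. If all the $d_i$ are ultrametrics, then so is $d$. We then take $\delta$ to be an ultrametric, and $D$ is one as well. If all the $d_i$ are complete, then so are $d$ and $D$. ∎

## References

[Ba] G. Baumslag, *On the residual finiteness of generalised free products of nilpotent groups*, Trans. Amer. Math. Soc. 106 (1963), 193–209.

[BT] B. Baumslag and M. Tretkoff, *Residually finite HNN extensions*, Comm. Algebra 6 (1978), 179–194.

[Ga] S. Gao, *Graev ultrametrics and surjectively universal non-Archimedean Polish groups*, Topology Appl. 160 (2013), 862–870.

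[Gr1] M. I. Graev, *Free topological groups*, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948), 279–324.

[Gr2] M. I. Graev, *On free products of topological groups*, Izv. Akad. Nauk SSSR Ser. Mat. 14 (1950), 343–354.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[Me] M. Megrelishvili, *Free topological G-groups*, New Zealand J. Math. 25 (1996), 59–72.

[MS] M. Megrelishvili and M. Shlossberg, *Free non-archimedean topological groups*, arXiv:1304.5254.

[Pe] V. Pestov, *Epimorphisms of Hausdorff groups by way of topological dynamics*, New Zealand J. Math. 26 (1997), 257–262.

[SZ] A. Savchenko and M. Zarichnyi, *Metrization of free groups on ultrametric spaces*, Topology Appl. 157 (2010), 724–729.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sh] M. Shlossberg, *On Graev type ultra-metrics*, arXiv:1405.2244.

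[Sl1] K. Slutsky, *Graev ultrametrics and free products of Polish groups*, arXiv:1212.2855.

[Sl2] K. Slutsky, *Graev metrics on free products and HNN extensions*, Trans. Amer. Math. Soc. 366 (2014), 6353–6396.
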